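\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddc}{dd^c}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof.]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\hfill Q.E.D.\end{trivlist}}

\begin{document}

\centerline{\bf\large Logarithmic poles in nef classes}
\smallskip
\centerline{\bf\large beyond dimension three}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Tosatti--Weinkove conjecture on logarithmic poles in new cases, in every dimension $n$. They include manifolds that are projective over an arbitrary compact threefold, manifolds of algebraic dimension $n-1$, and classes with a potential that is unbounded only along a surface. For rational classes we obtain the Demailly--P\u{a}un conjecture in these cases, and for all nef line bundles of nonnegative Kodaira dimension on fourfolds. Both conjectures remain open in general.
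\end{abstract}

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, with a Hermitian metric $\omega$, and write $\ddc=\frac{\sqrt{-1}}{\pi}\partial\overline\partial$. Let $\beta$ be a smooth closed real $(1,1)$-form. A quasi-plurisubharmonic function $\vp\not\equiv-\infty$ is \emph{$\beta$-plurisubharmonic} if $\beta+\ddc\vp\geq0$. The Bott--Chern class $[\beta]$ is \emph{nef} if for each $\ve>0$ it has a smooth representative larger than $-\ve\omega$. It is \emph{rational} if its de Rham class is rational, or equivalently if $\ell[\beta]=c_1(L)$ for some integer $\ell\geq1$ and some holomorphic line bundle $L$.

Suppose that $[\beta]$ is nef and $\int_X\beta^n>0$. When $X$ is K\"ahler, Demailly \cite{De93} constructed $\beta$-plurisubharmonic functions with poles of orders $\tau_j$ at any given points, provided that $\sum\tau_j^n<\int_X\beta^n$. Tosatti and Weinkove \cite{TW} proved this on all threefolds, and for rational classes on Moishezon manifolds, and they conjectured it on every $X$. Behind their question is the conjecture of Demailly and P\u{a}un \cite{DP} that such a class always contains a K\"ahler current.

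The conjecture of \cite{TW} is known when $\beta$ is semipositive \cite{Ng}, when $[\beta]$ has a bounded potential \cite{LWZ}, and when $[\beta]$ is big \cite{To}. Both conjectures are known if the Monge--Amp\`ere masses $\int_X(\omega+\ddc u)^n$ of all smooth $\omega$-plurisubharmonic functions are uniformly bounded; see \cite{GL,BGL,Zh}. Xia and Zhang \cite{XZ} have shown that this bounded mass property can fail. In this note we treat situations in which neither the masses nor the potentials are assumed to be bounded.

We call a holomorphic map $\pi$ a \emph{K\"ahler morphism} if its source carries a closed real $(1,1)$-form that is positive definite on $\ker d\pi$ at every point. For a projective morphism there is such a form with rational class. We write $a(X)$ for the algebraic dimension of $X$.

\bigskip\noindent
{\bf Main Theorem} \, \emph{Let $X$ be a compact complex manifold of dimension $n$, and let $[\beta]$ be a nef class with $\int_X\beta^n>0$. Assume {\bf one} of the following.}
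\begin{itemize}
\item[(i)] \emph{Some smooth modification of $X$ has a K\"ahler morphism to a compact complex manifold of dimension at most three.}
\item[(ii)] \emph{Either $a(X)=n-1$, or $a(X)=n-2$ and $\int_S\beta^2>0$ for every irreducible surface $S\subset X$.}
\item[(iii)] \emph{Some $\beta$-plurisubharmonic function is locally bounded outside an analytic set of dimension at most two, or outside a compact K\"ahler submanifold of any dimension.}
\item[(iv)] \emph{$\ell[\beta]=c_1(L)$ for some $\ell\geq1$, and the stable base locus of $L$ has dimension at most three.}
\end{itemize}
\emph{Then for all distinct points $x_1,\dots,x_N\in X$ and all $\tau_1,\dots,\tau_N>0$ with}
\begin{equation}\label{cond}
\sum_j\tau_j^n<\int_X\beta^n,
\end{equation}
\emph{there is a $\beta$-plurisubharmonic function $\vp$ which, in coordinates $z$ centered at $x_j$, satisfies}
\begin{equation}\label{pole}
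\vp(z)\leq\tau_j\log|z|+O(1).
\end{equation}
\emph{If in addition $[\beta]$ is rational, and in case (i) the morphism is projective, then $X$ is Moishezon and $[\beta]$ contains a K\"ahler current.}

\bigskip
The two cases of \cite{TW} are the extremes of (i), in which the morphism is the identity of a threefold or is constant.

Here are two consequences of the last assertion. Let $E$ be a nef vector bundle on a compact complex threefold. If $\mathcal O_{\mathbb P(E)}(1)$ has positive top self-intersection, then the threefold is Moishezon, by (i). Next, on a fourfold, (iv) only asks that some power of $L$ has a nonzero section. Thus a compact complex fourfold with $K_X$ nef, $K_X^4>0$ and $\kappa(X)\geq0$ is Moishezon and of general type.

Case (iii) comes from a general obstruction.

\begin{theorem}\label{obs}
Let $[\beta]$ be nef with $\int_X\beta^n>0$. Let $P\subset X$ be a closed set outside of which some $\beta$-plurisubharmonic function is locally bounded; $P=X$ is allowed. Then one of the following holds.
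\begin{itemize}
\item[(a)] The conclusions of the Main Theorem hold for $[\beta]$.
\item[(b)] For some $p$ with $2\leq p\leq n-2$ there is a nonzero closed positive current $R$ of bidimension $(p,p)$, supported in $P$, such that $\langle R,\Omega\rangle=0$ for every smooth $(p,p)$-form $\Omega$ with $\ddc\Omega=0$ near $P$.
\end{itemize}
\end{theorem}

Exact positive currents also appear as obstructions in \cite{AGL}, where Monge--Amp\`ere masses are bounded by means of plurisigned metrics. In Theorem \ref{obs} currents of bidimension $(1,1)$ play no role, and the current is confined to the singular set of the class.

Our starting point is the observation of \cite{TW} that, in the expansion of the Monge--Amp\`ere mass, the term of first order in $\ve$ has a favorable sign. To control the other terms we split a Hermitian metric as a closed form plus a semipositive form $N$, and only $N$ contributes an error. In case (i) the powers $N^p$ with $p\geq2$ are $\ddc$-closed, and in case (ii) they vanish. The resulting bound is one half of an identity conjectured by Ko{\l}odziej and Tosatti \cite{KT}. The maximum principle argument for the auxiliary equation follows Berman \cite{Be}, and the convexity argument in case (ii) is modeled on the construction of $q$-convex neighborhoods in \cite{De90}.

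These results fall short of the full conjectures, which we do not settle even in dimension four. For irrational classes we obtain the poles, but not a K\"ahler current.

\section{Proof of the Main Theorem}

We may assume $n\geq2$. For a real $(1,1)$-form $\alpha$, let $\alpha_+^n$ be the continuous form equal to $\alpha^n$ where $\alpha\geq0$ and to zero elsewhere. Put
$$V(\beta)=\inf_{f\in C^\infty(X,\mathbb R)}\int_X(\beta+\ddc f)_+^n .$$
Let $X(\alpha,q)$ be the set where $\alpha$ is nondegenerate with exactly $q$ negative eigenvalues. We use three known results.

\begin{itemize}
\item If $\hat\omega$ is a Hermitian metric and $\mu$ is a smooth positive volume form, then $(\hat\omega+\ddc u)^n=C\mu$ has a smooth solution with $\hat\omega+\ddc u>0$, for some constant $C>0$ \cite{TW10}. For every $K>0$, so does $(\hat\omega+\ddc u)^n=e^{Ku}\mu$ \cite{Ch}.
\item Every compact complex manifold of dimension $d$ has a Gauduchon metric, that is, a Hermitian metric $\omega$ with $\ddc(\omega^{d-1})=0$ \cite{Ga}.
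\item If $\alpha$ is the Chern form of a Hermitian line bundle $M$, and $E$ is a holomorphic vector bundle, then by \cite{De85}
\begin{align}
h^q(X,M^k\otimes E)&\leq \mathrm{rk}(E)\,\frac{k^n}{n!}\int_{X(\alpha,q)}|\alpha^n|+o(k^n),\label{weak}\\
h^0(X,M^k)&\geq\frac{k^n}{n!}\int_{X(\alpha,0)\cup X(\alpha,1)}\alpha^n-o(k^n).\label{strong}
\end{align}
\end{itemize}

The first lemma is the mass concentration argument of \cite{De93,TW}.

\begin{lemma}\label{poles}
If $[\beta]$ is nef and $\sum_j\tau_j^n<V(\beta)$, then there is a $\beta$-plurisubharmonic function satisfying \eqref{pole}.
\end{lemma}

\begin{proof}
Take disjoint coordinate balls $\{|z|\leq1\}$ centered at the points $x_j$. Let $\chi$ be smooth, convex and nondecreasing, constant on $(-\infty,-1]$, with $\chi(t)=t$ for $t\geq0$. Put $w_\ve=\chi(\log(|z|/\ve))+\log\ve$. On the $j$th ball, $\mu_{j,\ve}=(\ddc w_\ve)^n$ is a smooth probability measure supported in $\{|z|\leq\ve\}$, and we extend it by zero. Fix $\delta>0$ with $\sum\tau_j^n+\delta\int_X\omega^n<V(\beta)$.

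Since $[\beta]$ is nef, there are smooth $u_\ve$ with $\sup u_\ve=0$ and $\theta=\beta+\ve\omega+\ddc u_\ve>0$ such that
$$\theta^n=C_\ve\Big(\sum_j\tau_j^n\mu_{j,\ve}+\delta\omega^n\Big).$$
Pointwise we have $\theta^n\geq(\beta+\ddc u_\ve)_+^n$. Integrating gives $C_\ve\geq1$.

On the $j$th ball choose a smooth $h$ with $\ddc h\geq\beta+\omega$. For $\ve<1$ the function $h+u_\ve$ is plurisubharmonic and bounded above by $\sup h$, and its Monge--Amp\`ere measure is at least $(\ddc(\tau_jw_\ve))^n$. Also $w_\ve=0$ on $\{|z|=1\}$. The comparison principle \cite{BT} gives
$$u_\ve\leq\tau_jw_\ve+C\leq\tau_j\log\max(|z|,\ve)+C,$$
with $C$ independent of $\ve$. The $u_\ve$ are sup-normalized and $A\omega$-plurisubharmonic for a fixed $A$. Hence a subsequence converges in $L^1$ to a $\beta$-plurisubharmonic function, and this function satisfies \eqref{pole}.
\end{proof}

\paragraph{The basic estimate.}
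Suppose that the Hermitian metric is written as
\begin{equation}\label{split}
\omega=\gamma+N,\qquad d\gamma=0,\qquad N\geq0,
\end{equation}
with $\gamma$ and $N$ smooth real $(1,1)$-forms. Let $\ve$ run through the numbers $1/m$, and fix a representative $\beta$ of the class. Choose smooth positive volume forms $\mu_\ve\geq(\beta+\ve\omega)_+^n$ with $\int_X\mu_\ve\to\int_X\beta_+^n$, and choose constants $K_\ve>0$. Since $[\beta]$ is nef, we can solve
\begin{equation}\label{ma}
\theta=\beta+\ve\omega+\ddc u>0,\qquad\theta^n=e^{K_\ve u}\mu_\ve .
\end{equation}
At a maximum point of $u$ we have $0<\theta\leq\beta+\ve\omega$, and so $\theta^n\leq\mu_\ve$ there. Therefore
\begin{equation}\label{upper}
u\leq0\quad\text{and}\quad\theta^n\leq\mu_\ve\quad\text{on }X.
\end{equation}
Define the error term
$$E_\ve=\sum_{p=2}^n\binom np\ve^p\int_X\theta^{n-p}\wedge N^p .$$

\begin{lemma}\label{basic}
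Suppose that for every representative $\beta$ the above choices can be made so that $\liminf E_\ve=0$. Then $V(\beta)\geq\int_X\beta^n$. If moreover $[\beta]$ and $[\gamma]$ are rational and $\int_X\beta^n>0$, then $X$ is Moishezon.
\end{lemma}

\begin{proof}
The form $\alpha=\theta-\ve N=\beta+\ve\gamma+\ddc u$ is closed, so $\int_X\alpha^n=\int_X\beta^n+O(\ve)$. Let $\nu_1,\dots,\nu_n\geq0$ be the eigenvalues of $\ve N$ with respect to $\theta$, and let $\sigma_p$ be their elementary symmetric functions. Then
$$\alpha^n=\prod_i(1-\nu_i)\,\theta^n,\qquad E_\ve=\int_X\sum_{p\geq2}\sigma_p\,\theta^n .$$
Since $\sigma_1\geq0$, we have $\prod(1-\nu_i)\leq1+\sum_{p\geq2}\sigma_p$. With \eqref{upper} this gives
$$\int_X\beta^n+O(\ve)\leq\int_X\mu_\ve+E_\ve .$$
In the limit, $\int_X\beta^n\leq\int_X\beta_+^n$. The representative was arbitrary, so the first claim follows.

On $X(\alpha,q)$ exactly $q$ of the $\nu_i$ exceed $1$, and hence
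\begin{equation}\label{index}
|\alpha^n|\leq\sigma_q\,\theta^n=\binom nq\ve^q\,\theta^{n-q}\wedge N^q\quad\text{on }X(\alpha,q).
\end{equation}
It follows that $\int_{X(\alpha,0)\cup X(\alpha,1)}\alpha^n\geq\int_X\alpha^n-E_\ve$, which is positive for a suitable small $\ve$. A positive multiple of $\alpha$ is the Chern form of a Hermitian line bundle. This bundle is big by \eqref{strong}, so $X$ is Moishezon.
\end{proof}

We make two remarks before treating the four cases. First, let $\rho:\tilde X\to X$ be a smooth modification. Then $\rho^*[\beta]$ is nef with the same top self-intersection, and pulling back test functions shows that $V(\beta)\geq V(\rho^*\beta)$. Also $X$ is Moishezon if $\tilde X$ is. So it is enough to check the hypothesis of Lemma \ref{basic} on $\tilde X$, and then to apply Lemma \ref{poles} on $X$.

Second, on a Moishezon manifold a nef class with positive top self-intersection contains a K\"ahler current. This follows by applying \cite[Theorem 0.5]{DP} on a projective modification and pushing forward. Thus for the last assertion of the Main Theorem we need only show that $X$ is Moishezon.

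\paragraph{Case (i).}
Replacing $X$ by the modification, we have a map $\pi:X\to Z$ with $\dim Z\leq3$ and a closed form $\gamma$ that is positive on $\ker d\pi$. We take $[\gamma]$ rational if $\pi$ is projective. Let $\omega_Z$ be a Gauduchon metric on $Z$, and put $N=A\pi^*\omega_Z$. For large $A$ the form $\gamma+N$ is positive, which gives \eqref{split}. Since $\dim Z\leq3$,
$$\ddc(N^p)=0\qquad\text{for all }p\geq2 .$$
Put $\alpha_0=\beta+\ve\gamma$ and $\alpha=\alpha_0+\ddc u$. Both forms are closed, so each $\alpha^k-\alpha_0^k$ is $\ddc$-exact. Therefore $\int_X\alpha^{n-p}\wedge N^p=\int_X\alpha_0^{n-p}\wedge N^p$ for all $p\geq2$. Expanding $\theta=\alpha+\ve N$, we find that
$$\int_X\theta^{n-p}\wedge N^p=\int_X(\beta+\ve\omega)^{n-p}\wedge N^p\qquad(p\geq2).$$
Hence $E_\ve=O(\ve^2)$, and Lemma \ref{basic} applies.

\paragraph{Case (ii).}
We will find a splitting \eqref{split} with $N^2=0$ on a modification of $X$. Then $E_\ve=0$.

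Fix a Hermitian metric $\omega_X$ on $X$. Call a real $(1,1)$-form \emph{$2$-positive} at a point if its $\omega_X$-trace on every complex $2$-plane is positive. This condition is open and convex, and it implies that the form is positive definite on some hyperplane.

\begin{lemma}\label{two}
Let $C\subset X$ be an analytic set of dimension at most two, and suppose that $\int_S\beta^2>0$ for each two-dimensional component $S$ of $C$. Then there is $\rho\in C^\infty(X,\mathbb R)$ such that $\beta+\ddc\rho$ is $2$-positive at every point of $C$.
\end{lemma}

\begin{proof}
Take local generators $g_{k,j}$ of the ideal of $C$ and a partition of unity $\chi_k$, and put $\sigma=\sum\chi_k|g_{k,j}|^2$. At points of $C$ the form $\ddc\sigma$ is semipositive. At a smooth point $x$ of $C$ its kernel is $T_xC$.

Suppose first that $\dim C\leq1$. Choose $\rho_0$ with $\beta+\ddc\rho_0>0$ on a neighborhood $U_0$ of the finitely many singular or isolated points of $C$. On the compact set $C\setminus U_0$ the form $\ddc\sigma$ is $2$-positive. So $\rho=\rho_0+A\sigma$ works for large $A$.

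Now let $\dim C=2$. On a resolution of a two-dimensional component, $\beta$ pulls back to a nef class of positive square. The resolution is therefore K\"ahler (see \cite[\S1]{TW}), and the class contains a K\"ahler current which is smooth outside a proper analytic subset \cite[Theorems 0.5 and 3.4]{DP}. Let $\Sigma\subset C$ be the union of the images of these subsets, the singular locus of $C$, and the components of $C$ of dimension at most one. Then $\dim\Sigma\leq1$.

By \cite[Lemma 2.1]{DP} there is a quasi-plurisubharmonic function on $X$ which is smooth outside $\Sigma$ and has logarithmic poles along $\Sigma$. Add a small multiple of it to the potentials of the K\"ahler currents. We obtain a smooth function $\psi$ on the smooth surface $C\setminus\Sigma$, tending to $-\infty$ at $\Sigma$, with $\beta+\ddc\psi>0$ on that surface.

By the first step there is $\rho_1$ such that $\beta+\ddc\rho_1$ is $2$-positive on a neighborhood $U$ of $\Sigma$. Subtract a constant from $\rho_1$ so that $\psi>\rho_1+2$ on $C\setminus U$. Let $\rho_2$ be the regularized maximum of $\psi$ and $\rho_1$ on $C\setminus\Sigma$. It equals $\psi$ near $C\setminus U$, and it equals $\rho_1$ near $\Sigma$. The trace of $\beta+\ddc\rho_2$ on $T_xC$ is positive for all $x\in C\setminus\Sigma$. Extend $\rho_2$ smoothly to $X$ so that it equals $\rho_1$ on a neighborhood $U'\subset U$ of $\Sigma$.

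At a point $x$ of the compact set $C\setminus U'$, the form $\ddc\sigma$ has positive trace on every $2$-plane other than $T_xC$. On $T_xC$, the form $\beta+\ddc\rho_2$ has positive trace. By compactness, $\rho=\rho_2+A\sigma$ works for large $A$.
\end{proof}

The algebraic reduction is a dominant meromorphic map from $X$ to a projective manifold of dimension $a(X)$. Apply Hironaka's flattening theorem \cite{Hi} to its graph. We get a projective manifold $B$ and an irreducible analytic set $X'\subset X\times B$ such that $X'\to X$ is a modification, and every fiber $C_b\subset X$ of $X'\to B$ has dimension at most $n-a(X)$.

Lemma \ref{two} applies to each $C_b$. Since $X'\to B$ is proper, the function it provides also works for all nearby fibers. So there are a finite open cover $\{W_i\}$ of $B$ and functions $\rho_i$ on $X$ such that $\beta+\ddc\rho_i$ is $2$-positive along $C_b$ for $b\in W_i$. Let $\{\lambda_i\}$ be a partition of unity subordinate to this cover, and let $\kappa$ be a Hodge metric on $B$. On $X\times B$ put
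$$\gamma_1=\beta+\ddc\Big(\sum_i\lambda_i(b)\rho_i(x)\Big)+A\kappa .$$
At a point $(x,b)\in X'$, the restriction of $\gamma_1$ to $T_xX$ is $\sum\lambda_i(b)(\beta+\ddc\rho_i)$. This is $2$-positive, hence positive on a hyperplane $H\subset T_xX$. For large $A$, the form $\gamma_1$ is then positive on $H\oplus T_bB$. By compactness of $X'$, one large integer $A$ works at all of its points.

Let $t_1\leq t_2\leq\cdots$ be the eigenvalues of $\gamma_1$ with respect to $\omega_X+\kappa$. We have shown that $t_2\geq c>0$ on a neighborhood of $X'$. Where $t_1<c$, the eigenvalue $t_1$ is simple, so it is smooth. So is the semipositive rank one form $Q$ given by orthogonal projection onto its eigenline. Choose a smooth function $h\geq0$ with $h(t)=0$ for $t\geq c/2$ and $t+h(t)>0$ for all $t$. Then $N_1=h(t_1)Q$, extended by zero, is smooth near $X'$, and there
$$N_1\geq0,\qquad N_1^2=0,\qquad\gamma_1+N_1>0 .$$

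Let $g:\tilde X\to X'\subset X\times B$ be a projective resolution of singularities. There is a closed form $\gamma_2$ on $\tilde X$, with rational class, which is positive on $\ker dg$. The form $g^*(\gamma_1+N_1)$ is semipositive with kernel $\ker dg$. So for small rational $\delta>0$ the forms
$$\gamma=g^*\gamma_1+\delta\gamma_2,\qquad N=g^*N_1$$
give a splitting \eqref{split} on $\tilde X$ with $N^2=0$. The class $[\gamma]$ is rational if $[\beta]$ is. Lemma \ref{basic} now completes case (ii).

\paragraph{Proof of Theorem \ref{obs}.}
Take $\omega$ Gauduchon, $\gamma=0$ and $N=\omega$. Fix any representative $\beta$, and a $\beta$-plurisubharmonic function $\vp_0\leq0$ that is locally bounded on $X\setminus P$.

We first choose the constants $K_\ve$ in \eqref{ma}. The upper semicontinuous function $\vp_0-u$ attains its maximum at some point $x_0$. There $u$ plus a constant touches $\vp_0$ from above, so $\beta+\ddc u\geq0$ at $x_0$. Hence $e^{K_\ve u}\mu_\ve\geq\ve^n\omega^n$ at $x_0$. If $K_\ve$ is large enough, this forces $u(x_0)\geq-1$. Together with \eqref{upper}, we get
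$$\vp_0-1\leq u\leq0\quad\text{on }X.$$
Thus $u$ is locally bounded on $X\setminus P$, uniformly in $\ve$. The Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{DeB}, applied to $u+A|z|^2$ in coordinate balls, gives
\begin{equation}\label{cln}
\int_F\theta^k\wedge\omega^{n-k}\leq C_F\qquad(0\leq k\leq n)
\end{equation}
for every compact $F\subset X\setminus P$, with $C_F$ independent of $\ve$.

If $\liminf E_\ve=0$ for every representative, then (a) holds by Lemmas \ref{poles} and \ref{basic}. Otherwise, fix a representative with $\liminf E_\ve>0$, and put
$$a_p=\int_X\theta^{n-p}\wedge\omega^p,\qquad m_p=\ve^pa_p,\qquad m=\max_{2\leq p\leq n}m_p .$$
Then $m$ is bounded away from zero. Pass to a subsequence along which every ratio $m_p/m$, for $p\geq2$, converges. Let $p$ be the largest index for which the limit is positive. Then $a_p\to\infty$, and
\begin{equation}\label{higher}
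\ve^ja_{p+j}=o(a_p)\qquad(1\leq j\leq n-p).
\end{equation}
The number $a_n$ is constant, and $a_{n-1}$ is bounded because $\omega$ is Gauduchon. Hence $2\leq p\leq n-2$.

The positive forms $\theta^{n-p}/a_p$ have unit mass. So along a further subsequence they converge to a nonzero positive current $R$. By \eqref{cln}, $R$ is supported in $P$. Put $\alpha=\theta-\ve\omega=\beta+\ddc u$. By \eqref{higher} and the binomial formula, the closed forms $\alpha^{n-p}/a_p$ also converge to $R$. Hence $R$ is closed.

Finally, let $\Omega$ be a smooth $(p,p)$-form on $X$ with $\ddc\Omega=0$ near $P$. Integrating by parts,
$$\int_X(\alpha^{n-p}-\beta^{n-p})\wedge\Omega=\sum_{i=0}^{n-p-1}\int_Xu\,\alpha^i\wedge\beta^{n-p-1-i}\wedge\ddc\Omega .$$
The integrands on the right are supported in a fixed compact subset of $X\setminus P$. On that set $u$ is uniformly bounded and \eqref{cln} holds, so the right side is bounded. Dividing by $a_p$ gives $\langle R,\Omega\rangle=0$, which proves (b). \hfill Q.E.D.

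\paragraph{Case (iii).}
Let $P$ be the analytic set or the K\"ahler submanifold in the hypothesis. We must exclude a current $R$ as in Theorem \ref{obs}(b). If $\Xi$ is a $d$-closed $2p$-form near $P$, then its $(p,p)$-component is $\ddc$-closed. After multiplying by a cutoff function equal to $1$ near $P$, we conclude that $\langle R,\Xi\rangle=0$.

Suppose that $\dim P\leq2$. By the support theorems for closed currents of order zero \cite[Chapter III, \S2.C]{DeB}, we must have $p=2$ and $R=\sum c_i[S_i]$. Here the $S_i$ are the two-dimensional components of $P$, and $c_i\geq0$. The classes of the $S_i$ are linearly independent in $H_4(P,\mathbb R)$, and $P$ is a deformation retract of a neighborhood. By de Rham's theorem there is a closed $4$-form $\Xi$ near $P$ with $\int_{S_i}\Xi=1$ for all $i$. Then $\sum c_i=0$, so $R=0$, a contradiction.

Suppose instead that $P$ is a submanifold with K\"ahler form $\kappa$. Let $r$ be a smooth retraction of a tubular neighborhood onto $P$, and let $\tilde\kappa$ be a Hermitian metric near $P$ that induces $\kappa$. If a smooth function $f$ vanishes on $P$, then $fR=0$ since $R$ has order zero. Then also $df\wedge R=0$, since $R$ is closed. So the value of $R$ on a form depends only on the pullback of that form to $P$. Thus $\langle R,r^*\kappa^p\rangle=\langle R,\tilde\kappa^p\rangle>0$, which is again a contradiction.

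\paragraph{Case (iv).}
We claim that for every coherent sheaf $\mathcal F$ on $X$ whose support has dimension at most $d$,
\begin{equation}\label{van}
h^q(X,\mathcal F\otimes L^k)=O(k^d)\ \text{ for all }q,\qquad h^q(X,\mathcal F\otimes L^k)=o(k^d)\ \text{ for }q\geq2 .
\end{equation}
This is clear for $d=0$, and we argue by induction on $d$. Filter $\mathcal F$ by powers of the ideals of the components of its support, and discard pieces of smaller dimension. We may then assume that $\mathcal F$ is a torsion-free sheaf on an irreducible reduced subvariety $Y$ of dimension $d$.

By \cite{Ro} and resolution of singularities, there is a smooth modification $\nu:\tilde Y\to Y$ such that $E=\nu^*\mathcal F/\text{torsion}$ is locally free. The kernel and cokernel of $\mathcal F\to\nu_*E$, and the sheaves $R^j\nu_*E$ with $j>0$, are supported in dimension less than $d$. The Leray spectral sequence and the induction hypothesis give
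$$h^q(X,\mathcal F\otimes L^k)=h^q(\tilde Y,E\otimes\nu^*L^k)+O(k^{d-1}).$$
So the first estimate in \eqref{van} follows from \eqref{weak}.

For the second estimate, let $q\geq2$ and suppose first that $q\leq d\leq3$; for $q>d$ the cohomology vanishes. Take a Gauduchon metric $\omega_Y$ on $\tilde Y$. Since $\nu^*L$ is nef, it has a Chern form $\alpha$ with $\theta=\alpha+\ve\omega_Y>0$. As in \eqref{index},
$$\int_{\tilde Y(\alpha,q)}|\alpha^d|\leq\binom dq\ve^q\int_{\tilde Y}\theta^{d-q}\wedge\omega_Y^q=O(\ve^2),$$
because $d-q\leq1$ and $\omega_Y$ is Gauduchon. Now apply \eqref{weak} and let $\ve\to0$.

If $d\geq4$, then $Y$ is not contained in the stable base locus. So some $s\in H^0(X,L^e)$, with $e\geq1$, does not vanish identically on $Y$. Multiplication by $s$ is injective on $\mathcal F$, and its cokernel is supported in dimension less than $d$. By induction, for $q\geq2$,
$$h^q(X,\mathcal F\otimes L^k)\leq h^q(X,\mathcal F\otimes L^{k-e})+o(k^{d-1}).$$
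Summing these inequalities proves \eqref{van}.

Take $\mathcal F=\mathcal O_X$ in \eqref{van}. The Riemann--Roch theorem gives
$$h^0(X,L^k)\geq\chi(X,L^k)-\sum_{q\geq2}h^q(X,L^k)=\frac{\ell^nk^n}{n!}\int_X\beta^n+o(k^n).$$
Hence $L$ is big and $X$ is Moishezon. A projective modification of $X$ satisfies (i), with $Z$ a point, so the poles exist as well. This completes the proof of the Main Theorem. \hfill Q.E.D.

\bigskip
We end by locating the remaining difficulty. On a fourfold, with $N=\omega$ Gauduchon, the terms of $E_\ve$ with $p=3,4$ always tend to zero. The conjecture of \cite{TW} would therefore follow from
$$\liminf_{\ve\to0}\ \ve^2\int_X\theta^2\wedge\omega^2=0$$
for the solutions of \eqref{ma}, for every representative $\beta$. By the proof of Theorem \ref{obs}, this can fail only if the normalized forms $\theta^2$ accumulate on a nonzero $\ddc$-exact positive current supported in the singular set of $[\beta]$. We do not know whether this can happen when $\int_X\beta^4>0$.

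\end{document}
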